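\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathcal D}}
\def\bd{\partial}
\def\tF{\widetilde F}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\tt arXiv:#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Polynomials vanishing on Cartesian products:\\
A short proof of the Elekes-Szab\'o Theorem\\ with exponent $11/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raz, Sharir, and de Zeeuw proved that an irreducible polynomial $F\in\C[x,y,z]$ of degree $d$, involving all three variables, has $O(d^{13/2}n^{11/6})$ zeros in any product of three $n$-element subsets of $\C$, unless the relation $F=0$ is locally a form of addition.
We give a short proof of this theorem, and of its unbalanced and real versions, that uses nothing deeper than B\'ezout's inequality.
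The proof combines a curvature computation with an interpolation argument of Lewko.
It quotes no incidence theorem, and it lowers the factor $d^{13/2}$ to $d^{13/6}$.
\end{abstract}


\section{Introduction}\label{sec:intro}

Let $Z(F)\subset\C^3$ be the zero set of a nonzero polynomial $F$ of degree $d$, and let $A,B,C\subset\C$ have $n$ elements each.
The Schwartz-Zippel lemma says that
\begin{equation}\label{eq:SZ}
|Z(F)\cap(A\times B\times C)|\le dn^2,
\end{equation}
and $F=x+y-z$ shows that the order $n^2$ can be attained.
Elekes and R\'onyai \cite{ER} discovered that a real polynomial $z-f(x,y)$ attains it only when $f$ is addition or multiplication in disguise.
Elekes and Szab\'o \cite{ES} treated arbitrary complex surfaces, and obtained the bound $O(n^{2-\eta})$, with $\eta>0$ depending on $d$, for those that do not come from a group or a cylinder.
The exponent $11/6$ was reached by Raz, Sharir, and Solymosi \cite{RSS} for $z-f(x,y)$, and by Raz, Sharir, and de Zeeuw \cite{RSZ} in general.
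For sets of real numbers, Solymosi and Zahl \cite{SZ} have since lowered it to $12/7$.

\paragraph{Our results.}
We give a new proof of the three main theorems of \cite{RSZ}, with a better dependence on $d$.
All implied constants are absolute.

\begin{theorem}[{\bf Balanced case}]\label{thm:main1}
Suppose that $F\in\C[x,y,z]$ is irreducible of degree $d$, and that its partial derivatives $F_x,F_y,F_z$ are nonzero polynomials.
Then $F$ has one of the following properties.\\
$(i)$ Any three $n$-element sets $A,B,C\subset\C$ satisfy
\[|Z(F)\cap(A\times B\times C)|=O(d^{13/6}n^{11/6}).\]
$(ii)$ Outside a subvariety $Z_0$ of dimension at most one, every point of $Z(F)$ has an open neighborhood $D_1\times D_2\times D_3\subset\C^3$ in which $Z(F)$ is given by an equation
\[\varphi_1(x)+\varphi_2(y)+\varphi_3(z)=0,\]
where each $\varphi_i:D_i\to\C$ is analytic and injective, with an analytic inverse.
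\end{theorem}

\begin{theorem}[{\bf Unbalanced case}]\label{thm:main2}
Theorem \ref{thm:main1} remains true with the following in place of $(i)$.\\
$(i^*)$ Any three finite sets $A,B,C\subset\C$ satisfy
\[|Z(F)\cap(A\times B\times C)|=O\Big(d^{13/6}|A|^{1/2}|B|^{2/3}|C|^{2/3}+d^{9/2}|A|^{1/2}\big(|A|^{1/2}+|B|+|C|\big)\Big),\]
as well as the bounds obtained by permuting $A,B,C$ on the right-hand side.
\end{theorem}

\begin{theorem}[{\bf Real case}]\label{thm:main3}
Suppose that $F\in\R[x,y,z]$ has degree $d$ and is irreducible over $\R$, that $F_x,F_y,F_z$ are nonzero, and that the real zero set $Z_\R(F)$ has dimension two.
Then $F$ satisfies either $(i)$ and $(i^*)$, or the following.\\
$(ii)_\R$ Outside a subvariety $Z_0$ of dimension at most one, every point of $Z_\R(F)$ lies in a product $I_1\times I_2\times I_3$ of open intervals in which $Z_\R(F)$ is given by $\varphi_1(x)+\varphi_2(y)+\varphi_3(z)=0$, where each $\varphi_i:I_i\to\R$ is real-analytic and injective, with a real-analytic inverse.
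\end{theorem}

In \cite{RSZ} the factors $d^{13/6}$ and $d^{9/2}$ are $d^{13/2}$ and $d^{17/2}$.
There $Z_0$ has dimension exactly one, which can always be arranged by enlarging it.

\paragraph{Discussion.}
The proof in \cite{RSZ} passes to incidences between points and plane curves, and then faces two substantial tasks.
The first is to show that the curves seldom share components; this is done by studying ``popular'' curves through a variety in $\C^8$.
The second is to bound the incidences, for which it quotes a theorem of Solymosi and de Zeeuw \cite{SdZ} that rests on polynomial partitioning in $\R^4$.
The later proofs that we know of do not shorten this route.
Solymosi and Zahl \cite{SZ} quote the analysis of popular curves from \cite{RSZ}, and the much more general model-theoretic arguments of \cite{BB,CPS} give weaker exponents over $\C$.

We remove the first task at the outset.
When applying the Cauchy-Schwarz inequality, we discard the pairs of zeros on which an explicit rational function $h$ takes equal values.
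Unless $F$ satisfies $(ii)$ there are few such pairs, and once they are gone, no curve at all is popular (Lemma \ref{lem:key}).
For the second task, we leave the curves in a threefold, where they are smooth, instead of projecting them to the plane.
The incidence bound then follows from one interpolation and B\'ezout's inequality.

Several ingredients are borrowed.
The Cauchy-Schwarz step and the two families of curves come from \cite{SSS,RSZ}.
Proposition \ref{prop:flat} is the classical fact that a $3$-web of zero Blaschke curvature is trivial \cite{BlBo}.
It appears as a derivative test in \cite{ER,ES}, and we prove it in the usual way (see \cite{dZ,RSZ}).
Raz and Zahl \cite{RZ} used this curvature as the nondegeneracy condition in a discretized Elekes-R\'onyai theorem.
Our condition on $h$ is an infinitesimal form of the Jacobian condition in \cite{RSZ}, which goes back to Tao \cite{Tao}.

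Most importantly, the interpolation and the multiplicity count in Section \ref{sec:inc} are adapted from Lewko's proof \cite{Lew} of the Szemer\'edi-Trotter theorem over arbitrary fields.
We phrase them with a vector field, as in the independent work of Miao and Xie \cite{MX}.
A point-curve analogue of their incidence theorem over prime fields is due to Le Quang-Ham \cite{LQ}.
What we add is the choice of the threefold, together with Lemma \ref{lem:key}, which takes over the role of the fact that two points determine a line.

\paragraph{Organization.}
Section \ref{sec:main} derives Theorems \ref{thm:main1} and \ref{thm:main2} from two propositions, which are proved in Sections \ref{sec:flat} and \ref{sec:inc}.
Section \ref{sec:real} treats the real case.
The appendix states the standard facts that we quote, including the forms of B\'ezout's inequality used throughout.


\section{Proof of Theorem \ref{thm:main2}}\label{sec:main}

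Let $F$ be as in Theorem \ref{thm:main1}, let $A,B,C\subset\C$ be finite and nonempty, and put
\[M:=|Z(F)\cap(A\times B\times C)|.\]

\subsection{Curvature}

Put $V:=F_xF_yF_z$ and $X:=Z(F)\setminus Z(V)$.
Since $F$ is irreducible and its partial derivatives are nonzero and of lower degree, $F$ does not divide $V$.
Any two of $x,y,z$ are local coordinates at every point of $X$.
In the coordinates $(x,y)$, the partial derivatives on $X$ are
\[\bd_1:=\bd_x-\frac{F_x}{F_z}\,\bd_z,\qquad \bd_2:=\bd_y-\frac{F_y}{F_z}\,\bd_z.\]
We define two functions on $X$, the first of which has no zeros:
\[s:=\frac{F_x}{F_y},\qquad h:=\bd_1\log s=\frac{\bd_1F_x}{F_x}-\frac{\bd_1F_y}{F_y}.\]
Clearing denominators gives
\[h=\frac UV,\qquad \bd_2h=\frac{K}{F_zV^2},\]
with polynomials $U$ and $K$ of degree at most $3d$ and $7d$, respectively.
Up to normalization, $\bd_2h$ is the Blaschke curvature of the level curves of $x,y,z$ on $X$.
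It decides which alternative of the theorem holds.

\begin{proposition}\label{prop:flat}
If $F$ divides $K$, then $F$ satisfies $(ii)$.
\end{proposition}

The proof is in Section \ref{sec:flat}.

\subsection{Quintuples}

We use coordinates $(x,y,z,y',z')$ on $\C^5$.
For a function $g$ of three variables, we write $g$ for $g(x,y,z)$ and $\widetilde g$ for $g(x,y',z')$.
Define
\begin{align*}
W&:=\big\{(x,y,z,y',z')\mid (x,y,z)\in X,~(x,y',z')\in X,~h\neq\widetilde h\big\},\\
Q&:=\big\{(x,y,z,y',z')\in W\mid y,y'\in B,~z,z'\in C\big\}.
\end{align*}
The set $W$ is Zariski open in $Z(F,\tF)$.
By the implicit function theorem it is a smooth threefold, possibly reducible, and both $(x,y,y')$ and $(x,z,z')$ are local coordinates at each of its points.

\begin{lemma}\label{lem:CS}
If $F$ does not divide $K$, then $M\le |A|^{1/2}|Q|^{1/2}+13d^2(|A|+|B|+|C|)$.
\end{lemma}
\begin{proof}
The variety $Z(F,VK)$ has dimension at most one and degree at most $10d^2$.
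On each of its one-dimensional components some coordinate is nonconstant, so by B\'ezout's inequality it contains at most $10d^2(|A|+|B|+|C|)$ points of $A\times B\times C$.
Let $P$ be the set of the remaining zeros of $F$ in $A\times B\times C$.
Then $P\subset X$, and $\bd_2h\neq0$ on $P$.

Fix $a,\lambda\in\C$.
A point of $P$ with $x=a$ and $h=\lambda$ gives a solution of
\[F(a,y,z)=U(a,y,z)-\lambda V(a,y,z)=0.\]
This solution is isolated, because the derivative of $h$ along the curve $F(a,y,z)=0$ is $\bd_2h\neq0$.
So there are at most $3d^2$ such points.

By the Cauchy-Schwarz inequality, at least $|P|^2/|A|$ ordered pairs of points of $P$ have the same $x$-coordinate.
At most $3d^2|P|$ of these pairs also have the same value of $h$, and the others give distinct elements of $Q$.
Hence $|P|^2\le|A||Q|+3d^2|A||P|$, which implies $|P|\le|A|^{1/2}|Q|^{1/2}+3d^2|A|$.
\end{proof}

\subsection{Curves}

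Fixing $(y,y')$ cuts out of $W$ a smooth curve (or the empty set), on which $x$ is a local coordinate.
We call its irreducible components the \emph{primal curves} over $(y,y')$.
Fixing $(z,z')$ instead gives the \emph{dual curves} over $(z,z')$.
By smoothness, each point of $W$ lies on exactly one curve of each kind.
The curves over a given pair have total degree at most $d^2$, since they form a Zariski open subset of a variety in $\C^3$ defined by two polynomials of degree at most $d$.

Along a dual curve we have $dy/dx=-s$ and $dy'/dx=-\widetilde s$.
So $y$ is also a local coordinate on it, and
\[\frac{dy'}{dy}=t,\qquad\text{where}\quad t:=\frac{\widetilde s}{s}=\frac{\tF_xF_y}{F_x\tF_y}.\]
Along a primal curve, the definition of $W$ gives
\begin{equation}\label{eq:twist}
\frac{d}{dx}\log t=\widetilde h-h\neq0.
\end{equation}

Let $\pi:W\to\C^2$ be the projection to $(y,y')$.
The next lemma is the only place where \eqref{eq:twist} is used.

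\begin{lemma}\label{lem:key}
If $\sigma\subset\C^2$ is an algebraic curve, then $\pi$ maps at most $2d^3\deg\sigma$ dual curves into $\sigma$.
\end{lemma}
\begin{proof}
Take any finite collection of such dual curves.
On each of them, $y$ omits only finitely many values.
So we can choose a value $y_0$ that is attained on all of them, such that the line $y=y_0$ meets $\sigma$ in at most $\deg\sigma$ points, all nonsingular.
On each of the dual curves pick a point $w$ with $y=y_0$; these points are distinct.
There are at most $\deg\sigma$ possibilities for $\pi(w)$.
Moreover, $\pi(w)$ determines $t(w)$, which is the slope of $\sigma$ at $\pi(w)$.

It remains to count the points of $W$ with given values of $y$, $y'$, and $t$.
They solve the system
\[F=\tF=\tF_xF_y-t\,F_x\tF_y=0\]
in the unknowns $x,z,z'$.
Near such a point the first two equations define a primal curve, so by \eqref{eq:twist} the solution is isolated.
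By B\'ezout's inequality there are at most $d\cdot d\cdot 2d$ isolated solutions.
\end{proof}

\subsection{Incidences}

The elements of $Q$ are the points where a primal curve over $B\times B$ meets a dual curve over $C\times C$.
We bound their number in Section \ref{sec:inc}.

\begin{proposition}\label{prop:inc}
We have $|Q|=O\big(d^{13/3}|B|^{4/3}|C|^{4/3}+d^9|B|^2+d^3|C|^2\big)$.
\end{proposition}

Suppose that $(ii)$ fails.
By Proposition \ref{prop:flat}, $F$ does not divide $K$, so Lemma \ref{lem:CS} and Proposition \ref{prop:inc} give the bound displayed in $(i^*)$.
Property $(ii)$ is symmetric in $x,y,z$, so the permuted bounds hold as well.
This proves Theorem \ref{thm:main2}.

For sets of size $n$, property $(i^*)$ reads $M=O(d^{13/6}n^{11/6}+d^{9/2}n^{3/2})$.
If $n\ge d^7$, the first term dominates.
If $n<d^7$, then \eqref{eq:SZ} gives $M\le dn^2\le d^{13/6}n^{11/6}$.
Thus $(i^*)$ implies $(i)$, and Theorem \ref{thm:main1} follows.


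\section{Proof of Proposition \ref{prop:flat}}\label{sec:flat}

Take $Z_0:=Z(F,V)$, which has dimension at most one, and let $(a,b,c)\in Z(F)\setminus Z_0=X$.
In a small product of discs around this point, $Z(F)$ is the graph of an analytic function $z=f(x,y)$, whose partial derivatives are nonzero and satisfy $f_x/f_y=s$.
Regard $s$ as a function of $(x,y)$.
By assumption $\bd_2\bd_1\log s=0$, so
\[s(x,y)=\frac{s(x,b)\,s(a,y)}{s(a,b)}.\]
Let $\varphi_1(x)$ be a primitive of $s(x,b)$, and let $\varphi_2(y)$ be a primitive of $s(a,b)/s(a,y)$.
Both have nonzero derivatives, so $\xi=\varphi_1(x)$ and $\eta=\varphi_2(y)$ are local coordinates.
In these coordinates the equation $f_x/f_y=s$ becomes $f_\xi=f_\eta$.
Hence locally $f=\psi(\xi+\eta)$ for an analytic function $\psi$, whose derivative $f_\xi$ is nonzero.
Put $\varphi_3:=-\psi^{-1}$ near $c$.
After shrinking the three neighborhoods, each $\varphi_i$ is injective with an analytic inverse, and $z=f(x,y)$ is equivalent to $\varphi_1(x)+\varphi_2(y)+\varphi_3(z)=0$.
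\qed


\section{An incidence bound}\label{sec:inc}

Here we prove Proposition \ref{prop:inc}.
Following Lewko \cite{Lew}, we find a polynomial that vanishes on the primal curves and has low degree along the dual curves.
A dual curve with many points of $Q$ then forces this polynomial to vanish to high order, and B\'ezout's inequality limits the sum of these orders.

\subsection{Interpolation}

Let $N\ge2d|B|$ be an integer, to be chosen later, and put $k:=\lfloor3d^2|B|^2/N\rfloor\le N$.
Consider the polynomials $G(x,z,z')$ of degree at most $k$ in $x$, and at most $N$ in each of $z$ and $z'$.
They have total degree at most $3N$, and they form a vector space of dimension
\[(k+1)(N+1)^2>(3N+1)\,d^2|B|^2.\]
Such a polynomial vanishes on an irreducible curve $\gamma$ as soon as it vanishes at $(3N+1)\deg\gamma$ of its points.
The primal curves over $B\times B$ have total degree at most $d^2|B|^2$, so some nonzero $G$ vanishes on all of them.
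Removing repeated factors, we may assume that $G$ is squarefree.

Consider the polynomial vector field
\[\D:=F_z\tF_z\,\bd_x-F_x\tF_z\,\bd_z-F_z\tF_x\,\bd_{z'}\]
on $\C^5$.
It annihilates $F$, $\tF$, $y$, and $y'$.
So it is tangent to the primal curves, and along them it equals $d/dx$ times the nowhere vanishing function $F_z\tF_z$.
In particular, $\D^jG$ vanishes on $Q$ for every $j\ge0$.

For a dual curve $\gamma^*$, let $\mu(\gamma^*)$ be the least $j$ such that $\D^jG$ is not identically zero on $\gamma^*$, or $\infty$ if there is no such $j$.
Each application of $\D$ raises the degree in the variables $x,y,y'$ by at most $2d$, and $z,z'$ are constant on $\gamma^*$.
So on $\gamma^*$ the function $\D^jG$ agrees with a polynomial of degree at most $k+2dj$.
Taking $j=\mu(\gamma^*)$, when this is finite, we get
\begin{equation}\label{eq:onecurve}
|Q\cap\gamma^*|\le\big(k+2d\,\mu(\gamma^*)\big)\deg\gamma^*.
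\end{equation}

\subsection{Exceptional and ordinary curves}

Let $Y:=W\cap Z(G,\D G)$.
Since $G\neq0$ and $(x,z,z')$ are local coordinates on $W$, the set $W\cap Z(G)$ has dimension at most two, and hence so does $Y$.
Call a dual curve over $C\times C$ \emph{exceptional} if it lies in a two-dimensional irreducible component of $Y$, and \emph{ordinary} otherwise.

\begin{lemma}\label{lem:exceptional}
There are at most $6d^5N$ exceptional curves.
\end{lemma}
\begin{proof}
Let $S$ be a two-dimensional component of $Y$.
As $G$ is squarefree, $G$ and its gradient vanish together only on a subset of $\C^3$ of dimension at most one.
So at a generic point of $S$, the differential of $G$ on $W$ is nonzero, and its kernel is the tangent plane of $S$.
This plane contains $\D$, because $\D G=0$ on $S$.
But $\D$ is nonzero and is annihilated by the differential of $\pi$.
Thus $\pi|_S$ has generic rank at most one, and by Lemma \ref{lem:proj}, $\pi(S)$ lies in a curve of degree at most $\deg S$.
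By Lemma \ref{lem:key}, $S$ contains at most $2d^3\deg S$ dual curves.
Finally, the closures of the surfaces $S$ are components of $Z(F,\tF,G)$, so their degrees add up to at most $3d^2N$.
\end{proof}

\begin{lemma}\label{lem:ordinary}
The sum of $\mu(\gamma^*)-1$, over the ordinary curves $\gamma^*$ with $\mu(\gamma^*)\ge2$, is at most $12d^2N^2$.
In particular, $\mu$ is finite on every ordinary curve.
\end{lemma}
\begin{proof}
Each of these finitely many curves lies in $Y$, and being ordinary, it is a component of $Y$.
So it meets the other components in a finite set.
For a generic $y_0$, each such $\gamma^*$ therefore has a point $w$ with $y=y_0$ that lies on no other component of $Y$.
These points are distinct, and they are isolated solutions of the system
\[F=\tF=y-y_0=G=\D G=0\]
in $\C^5$.
Restrict the five polynomials to the \emph{primal} curve through $w$.
The first three vanish identically.
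Since $\D^jG(w)=0$ for all $j<\mu(\gamma^*)$, the last two vanish at $w$ to order at least $\mu(\gamma^*)-1$.
So the solution $w$ has multiplicity at least $\mu(\gamma^*)-1$.
We have $\deg\D G\le3N+2d\le4N$, so by Theorem \ref{thm:bezout}$(b)$ the multiplicities add up to at most $d\cdot d\cdot1\cdot3N\cdot4N$.
\end{proof}

\subsection{Counting}

Every point of $Q$ lies on a dual curve over $C\times C$.
These curves have total degree at most $d^2|C|^2$, and each has degree at most $d^2$.
Since $y$ is nonconstant on a dual curve, each of them contains at most $d^2|B|$ points of $Q$.
We use this bound on the exceptional curves, and \eqref{eq:onecurve} on the ordinary ones.
By Lemmas \ref{lem:exceptional} and \ref{lem:ordinary},
\[|Q|\le 6d^5N\cdot d^2|B|+(k+2d)\cdot d^2|C|^2+2d\cdot d^2\cdot12d^2N^2.\]
Since $d^7N|B|\le d^5N^2+d^9|B|^2$ and $k\le3d^2|B|^2/N$, this gives
\[|Q|=O\left(\frac{d^4|B|^2|C|^2}{N}+d^5N^2+d^9|B|^2+d^3|C|^2\right).\]
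Choosing $N:=2d|B|+\big\lceil(|B|^2|C|^2/d)^{1/3}\big\rceil$ proves Proposition \ref{prop:inc}.
\qed


\section{The real case}\label{sec:real}

Let $F$ be as in Theorem \ref{thm:main3}, and let $H$ be an irreducible factor of $F$ over $\C$.
Suppose that $H$ is not proportional to a real polynomial.
Then $H$ and $\bar H$ are coprime factors of $F$ with a real product, so $F$ is proportional to $H\bar H$.
All real zeros of $F$ then lie in $Z(H,\bar H)$, which has dimension at most one, contrary to assumption.
Hence $H$ can be taken real, so $F$ is proportional to $H$ and is irreducible over $\C$.

If $F$ does not divide $K$ for any ordering of the variables, then Section \ref{sec:main} gives $(i^*)$ and $(i)$.
Otherwise, we apply the argument of Section \ref{sec:flat} at the real points of $X$, with intervals in place of discs and $\log|s|$ in place of $\log s$.
All the functions that it constructs are then real-analytic, so $(ii)_\R$ holds with $Z_0:=Z(F,V)\cap\R^3$.
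This proves Theorem \ref{thm:main3}.


\appendix

\section{Tools from algebraic geometry}\label{sec:tools}

The \emph{degree} of a variety in $\C^m$ is the sum of the degrees of all its irreducible components, whatever their dimensions.
The dimension and degree of a Zariski open subset of a variety are those of its closure.
The \emph{multiplicity} of an isolated common zero $w$ of polynomials $P_1,\dots,P_m$ on $\C^m$ is $\dim_\C\mathcal O_w/(P_1,\dots,P_m)$, where $\mathcal O_w$ is the local ring of $\C^m$ at $w$.
If all the $P_i$ vanish at $w$ to order at least $r$ along a smooth curve through $w$, then the multiplicity is at least $r$.
Indeed, restriction to that curve maps the quotient onto $\C[u]/(u^r)$.

\begin{theorem}[{\bf B\'ezout's inequality}]\label{thm:bezout}
$(a)$ Any two varieties $X_1,X_2\subset\C^m$ satisfy $\deg(X_1\cap X_2)\le\deg X_1\cdot\deg X_2$.\\
$(b)$ If $P_1,\dots,P_m$ are polynomials on $\C^m$ of degrees at most $\delta_1,\dots,\delta_m$, then the multiplicities of their isolated common zeros add up to at most $\delta_1\cdots\delta_m$.
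\end{theorem}

See Heintz \cite[Theorem 1]{Hei} for $(a)$, and Fulton \cite[Section 12.3]{Ful} for $(b)$.
By $(a)$, a variety defined by nonconstant polynomials has degree at most the product of their degrees.
Likewise, a polynomial of degree at most $\delta$ either vanishes on an irreducible curve $\gamma$, or has at most $\delta\deg\gamma$ zeros on it.

\begin{lemma}\label{lem:proj}
Let $S$ be a nonempty Zariski open subset of an irreducible variety in $\C^m$, and let $\pi$ be a coordinate projection.
Then $\pi(S)$ contains a dense Zariski open subset of its closure.
This closure has degree at most $\deg S$, and its dimension is the rank of the differential of $\pi|_S$ at a generic point.
\end{lemma}

See Harris \cite[Lectures 3 and 14]{Har} and Heintz \cite[Lemma 2]{Hei}.
In particular, a coordinate that is nonconstant on an irreducible curve omits only finitely many values on it.


\end{document}
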